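\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Emax}{\mathcal E_{\max}}
\newcommand{\M}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\Cau}{\mathcal C}
\newcommand{\Hau}{\mathcal H^1}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\di}{\,\mathrm d}
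\newcommand{\sn}{\boldsymbol\sigma\cdot\boldsymbol n}
\newcommand{\Hac}{H_{\mathrm{ac}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Dirac operators on sets of finite perimeter]{Self-adjointness of two dimensional Dirac operators on sets of finite perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the two-dimensional Dirac operator with \emph{quantum-dot} boundary conditions on an arbitrary set of locally finite perimeter, and with a \emph{Lorentz-scalar $\delta$-shell} on an arbitrary rectifiable set of locally finite length. In both cases we prove self-adjointness on an explicit domain, which for Lipschitz boundaries is the known $H^{1/2}$ domain. This domain is always contained in the Besov space $B^{1/2}_{2,\infty}$, with a bound independent of the geometry. The regularity is optimal: a single cusp can rule out every self-adjoint realization in $H^{1/2}$. The central step is an integration by parts formula, proved with analytic capacity, that does not require the Cauchy integral to be bounded. We also show that the shell operator is the norm resolvent limit of operators with smooth masses.
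\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the self-adjointness of the two-dimensional Dirac operator with boundary or transmission conditions on sets that are only assumed to be rectifiable and of locally finite length.

We identify $\R^2$ with $\C$, and write $\partial=\frac12(\partial_1-i\partial_2)$ and $\db=\frac12(\partial_1+i\partial_2)$. In terms of the Pauli matrices
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
and with $\boldsymbol\sigma=(\sigma_1,\sigma_2)$, the massless Dirac expression is
\[
H:=-i\boldsymbol\sigma\cdot\nabla=-2i\begin{pmatrix}0&\partial\\ \db&0\end{pmatrix}.
\]
Suppose for the moment that $\Omega$ is a smooth domain with boundary $\Sigma$. Let $\boldsymbol n$ be the outward normal, $n$ the corresponding complex number, and $t=in$ the unit tangent. We denote by $u_+$ and $u_-$ the interior and exterior traces of a spinor $u=(u_1,u_2)$.

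The \emph{quantum-dot} operator describes a particle confined to $\Omega$. It acts as $H$ under the boundary condition
\begin{equation}\label{eq:Q}
u_{+,2}=B\,t\,u_{+,1}\quad\text{on }\Sigma,
\end{equation}
where $B>0$. The choice $B=1$ is the infinite mass, or MIT bag, condition.

The \emph{Lorentz-scalar $\delta$-shell} operator is formally $H+2\mu\sigma_3\delta_\Sigma$, with $\mu\in\R\setminus\{0\}$. It acts as $H$ on both sides of $\Sigma$, under the transmission condition
\begin{equation}\label{eq:L}
i\sn\,(u_+-u_-)+\mu\sigma_3(u_++u_-)=0\quad\text{on }\Sigma .
\end{equation}

For $C^2$ boundaries these operators are self-adjoint on $H^1$, see \cite{BFSV,BHSS}, and this can fail in the presence of corners \cite{LTOB}. Pizzichillo and Van Den Bosch \cite[Theorem 1.2]{PV} proved that on a $C^2$ curvilinear polygon without cusps, and for $|\mu|<1$, both operators are self-adjoint on the \emph{$H^{1/2}$ domain}. It consists of the spinors that satisfy \eqref{eq:Q} or \eqref{eq:L}, with $u\in H^{1/2}$ and $Hu\in L^2$ on each side of $\Sigma$. Their theorem was extended to Lipschitz boundaries and all $\mu$ by Behrndt, Holzmann, Stelzer and Stenzel \cite{BHSS}; see \cite{BPZ} for further couplings and \cite{BKMP} for all dimensions. The roughest setting we know of is that of Benhellal \cite{Be}, who treats uniformly rectifiable domains in $\R^3$ and describes the operator domain by layer potentials.

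All these extensions rest on the boundedness of the Cauchy singular integral in $L^2(\Sigma)$. In the plane this property forces the length of $\Sigma$ in a disc of radius $r$ to be $O(r)$, so it fails for general rectifiable curves. Our purpose is to remove every quantitative assumption on $\Sigma$. Two obstacles appear: the $H^{1/2}$ domain can be too small, and the set of all spinors with square integrable traces can be too large. The correct domain is selected by a condition on the \emph{squares} of the components.

We begin with the class of sets that we consider.

\begin{definition}\label{def:sets}
A Borel set $\Sigma\subset\R^2$ is \emph{rectifiable} if, up to a set of zero length $\Hau$, it is covered by countably many $C^1$ Jordan curves. It is \emph{admissible} if in addition its intersection with every disc has finite length. We write $\delta_\Sigma$ for the restriction of $\Hau$ to $\Sigma$, and fix a measurable unit normal $\boldsymbol n$. A function $w\in L^1_{\rm loc}(\R^2)$ has \emph{traces} $w_\pm(x)$ at $x\in\Sigma$ if the mean of $|w-w_\pm(x)|$ over the half disc
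\[
\{y\in B(x,r):\ \pm\boldsymbol n(x)\cdot(y-x)<0\}
\]
tends to zero with $r$.
\end{definition}

The reduced boundary $\partial^*\Omega$ of a set $\Omega$ of locally finite perimeter is admissible \cite[Section 3.5]{AFP}, and we orient it by the measure theoretic outward normal. In particular, all rectifiable Jordan curves are allowed. An admissible set may also have infinitely many components, or be dense in the plane.

\begin{definition}\label{def:E}
Let $\Sigma$ be admissible. We denote by $\Emax(\Sigma)$ the space of all $w\in L^2(\R^2)$ such that
\[
\db w=f+g\,\delta_\Sigma\quad\text{with } f\in L^2(\R^2),\ g\in L^2(\Sigma),
\]
and $w_\pm\in L^2(\Sigma)$. We set
\begin{align*}
\E(\Sigma)&:=\{w\in\Emax(\Sigma):\ \db(w^2)\text{ is a finite measure}\},\\
\E(\Sigma,\C^2)&:=\{(u_1,u_2):\ u_1,\ \overline{u_2}\in\E(\Sigma)\},
\end{align*}
and define $\Emax(\Sigma,\C^2)$ in the same way.
\end{definition}

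Derivatives are taken in the sense of distributions on $\R^2$. By Lemma~\ref{lem:trace}, the traces in this definition exist automatically, and for $u\in\Emax(\Sigma,\C^2)$ we have
\begin{equation}\label{eq:jumpH}
Hu=\Hac u+i\sn\,(u_+-u_-)\,\delta_\Sigma,\qquad \Hac u\in L^2(\R^2,\C^2).
\end{equation}
If $\Sigma$ is closed, $\Hac u$ is just $Hu$ computed away from $\Sigma$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\mu\in\R\setminus\{0\}$ and $B>0$.
\begin{enumerate}[label=(\roman*)]
\item For every admissible set $\Sigma$, the operator $D^L$ acting as $\Hac$ on
\[
\D(D^L):=\{u\in\E(\Sigma,\C^2):\ u\text{ satisfies \eqref{eq:L}}\}
\]
is self-adjoint in $L^2(\R^2,\C^2)$.
\item For every set $\Omega$ of locally finite perimeter, the operator $D^Q$ acting as $\Hac$ on
\[
\D(D^Q):=\{u\in\E(\partial^*\Omega,\C^2):\ u=0\text{ outside }\Omega,\ u\text{ satisfies \eqref{eq:Q}}\}
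\]
is self-adjoint in $L^2(\Omega,\C^2)$.
\item If $D$ is either operator, then
\begin{equation}\label{eq:besov-main}
\int_{\R^2}|u(x+h)-u(x)|^2\di x\le C\,|h|\,\|u\|_{L^2}\|Du\|_{L^2}
\end{equation}
for all $u\in\D(D)$ and $h\in\R^2$. The constant depends only on $\mu$, respectively on $B$.
\item If $\Omega$ is a bounded Lipschitz domain and $\Sigma=\partial\Omega$, then $\D(D^L)$ and $\D(D^Q)$ are the $H^{1/2}$ domains.
\end{enumerate}
\end{theorem}

\begin{remark}
By (iv), the theorem contains \cite[Theorem 1.2]{PV} and its Lipschitz version. By (iii), $\D(D)\subset B^{1/2}_{2,\infty}(\R^2)\subset H^s(\R^2)$ for all $s<1/2$, and $D^Q$ has compact resolvent when $\Omega$ is bounded. The proof also allows measurable coefficients, and electrostatic and magnetic terms; see Proposition~\ref{prop:V}.
\end{remark}

Neither the Besov space nor the condition on the squares is an artefact of the proof.

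\begin{theorem}\label{thm:sharp}
The following statements hold for both models.
\begin{enumerate}[label=(\roman*)]
\item There is a Jordan domain $\Omega$, whose boundary is smooth except for one cusp, such that no closed extension of the operator defined on $H^1$ has its domain contained in $B^{1/2}_{2,q}(\Omega)$, for any $1\le q<\infty$. In particular, there is no self-adjoint extension with domain in $H^{1/2}$.
\item There is a Jordan domain with rectifiable boundary for which the operator obtained by replacing $\E$ with $\Emax$ in Theorem~\ref{thm:main} is not symmetric.
\end{enumerate}
\end{theorem}

Our realization of the shell is the one produced by smooth potentials. Moreover, nothing is lost by assuming rectifiability, because the unrectifiable part of a shell has no effect.

\begin{theorem}\label{thm:approx}
Let $\Sigma$ be any bounded Borel set of finite length, and let $\Sigma_r$ be its rectifiable part. Let $0\le\rho\in C_c^\infty(\R^2)$ have integral one, put $\rho_\eps=\eps^{-2}\rho(\cdot/\eps)$, and let $\kappa\in\R\setminus\{0\}$. As $\eps\to0$, the operators $H+2\kappa(\rho_\eps*\delta_\Sigma)\sigma_3$ converge in the norm resolvent sense to the operator $D^L$ associated with $\Sigma_r$ and $\mu=\tanh\kappa$.
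\end{theorem}

The nonlinear change of the coupling is well known for smooth shells \cite{MP,BHS}. We will deduce Theorem~\ref{thm:main} from a statement in which no boundary condition appears.

\begin{theorem}\label{thm:T}
Let $\Sigma$ be admissible, and let $\omega$ be the sum of Lebesgue measure and $\delta_\Sigma$. Regard $u\in\E(\Sigma,\C^2)$ as an element of $L^2(\omega,\C^2)$ by giving it the value $\frac12(u_++u_-)$ on $\Sigma$. Then $\E(\Sigma,\C^2)$ is a vector space, and the operator $T$ defined on it by
\[
Hu=(Tu)\,\omega
\]
is self-adjoint in $L^2(\omega,\C^2)$.
\end{theorem}

The symmetry of $T$ is a product rule for Cauchy transforms of measures. Such rules were studied in \cite{TV,MPV} under other hypotheses, such as the integrability of the maximal Cauchy transform. We use instead the decay of the analytic capacity of level sets, in the spirit of Aleksandrov's work on $A$-integrals \cite{Al}, and we rely on the theorems of Tolsa \cite{To1,To2}. To pass from symmetry to self-adjointness, we combine the exponential representation of Bers and Vekua \cite{Ve} with a logarithmic bound modelled on Lavrentiev's estimate for harmonic measure. These tools are specific to the plane, and we claim nothing in higher dimensions.

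Section~\ref{sec:general} contains the product rule. In Section~\ref{sec:reg} we construct solutions by smoothing the shell; two estimates needed there are proved in the appendices. Theorems~\ref{thm:T}, \ref{thm:main} and~\ref{thm:approx} are proved in Section~\ref{sec:rect}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:examples}.

\section{General considerations and a product rule}\label{sec:general}

Measures are complex unless otherwise stated, $\|\nu\|$ is the total variation of $\nu$, and $|E|$ is the area of $E$. We write $B_r=B(0,r)$. The Cauchy transform of a finite measure is $\Cau\nu:=\frac1{\pi z}*\nu$, so that $\db\Cau\nu=\nu$. If $F\in L^1(\C)$ and $\db F$ is a finite measure, then
\begin{equation}\label{eq:repr}
F=\Cau(\db F)\qquad\text{and}\qquad(\db F)(\C)=0 .
\end{equation}
Indeed, $F-\Cau(\db F)$ is entire and its means over large discs tend to zero. The second identity follows by testing with dilates of a cut-off function.

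The analytic capacity $\gamma(K)$ of a compact set is the supremum of $|\lim_{z\to\infty}zF(z)|$ over the functions $F$ that are holomorphic outside $K$, bounded by $1$ and zero at infinity. For other sets, $\gamma(E):=\sup\{\gamma(K):K\subset E\text{ compact}\}$. We collect the known facts that we need.

\begin{proposition}\label{prop:cap}
Let $E,E_j$ be Borel sets and let $K$ be compact. The following hold with absolute constants $C$.
\begin{enumerate}[label=(\roman*)]
\item $\gamma$ is monotone and translation invariant, $\gamma(B_r)=r$, and $\gamma(E)\le\Hau(E)$. The union $\widehat K$ of $K$ and the bounded components of its complement satisfies $|\widehat K|\le C\gamma(K)^2$. If $K$ is connected, then $\operatorname{diam}K\le4\gamma(K)$.
\item If $E$ lies on a $C^1$ Jordan curve $\Gamma$, then $\Hau(E)\le C_\Gamma\,\gamma(E)$.
\item $\gamma\big(\bigcup_jE_j\big)\le C\sum_j\gamma(E_j)$.
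\item If $\nu$ is a finite measure and $\Cau_*\nu(z):=\sup_{r>0}\big|\int_{|\zeta-z|>r}\frac{\mathrm d\nu(\zeta)}{z-\zeta}\big|$, then $\gamma(\{\Cau_*\nu>s\})\le C\|\nu\|/s$ for $s>0$.
\item If $E$ is purely unrectifiable and has finite length, then $\gamma(E)=0$.
\end{enumerate}
\end{proposition}

Part (i) is classical \cite[Chapter 1]{To2}, and (ii) comes from the boundedness of the Cauchy integral on Lipschitz graphs. Part (iii) is Tolsa's semiadditivity theorem \cite{To1}, \cite[Corollary 6.3]{To2}, which we will often use without comment. Part (iv) follows from \cite[Proposition 4.16 and Theorem 6.1]{To2}, and (v) is David's theorem \cite{Da}. Statements (ii)--(v) are also reviewed in \cite[Sections 2 and 3]{CY}.

For $w\in L^1_{\rm loc}$ we put
\[
Nw(z):=\limsup_{r\to0}\frac1{\pi r^2}\int_{B(z,r)}|w|,\qquad
\Lambda_w(s):=\gamma(\{Nw>s\}),
\]
and we let $w^*(z)$ be the limit of the means of $w$ over $B(z,r)$, where it exists. The function $Nw$ is Borel and $N$ is sublinear, so $\Lambda_{w+v}(2s)\le C(\Lambda_w(s)+\Lambda_v(s))$. We have $|w^*|\le Nw$. Wherever traces exist, $w^*=\frac12(w_++w_-)$ and $|w_\pm|\le2Nw$.

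Let $\M$ be the space of finite measures $f+g\delta_S$, where $f\in L^1(\C)$, $S$ is any rectifiable set and $g\in L^1(S)$. Let $\cB$ be the space of functions in $L^\infty\cap BV_{\rm loc}$ that are Cauchy transforms of compactly supported elements of $\M$. Then
\begin{equation}\label{eq:dense}
\{\db a:\ a\in\cB\}\text{ is dense in $\M$ in total variation.}
\end{equation}
To see this, let $\varphi\in C_c^\infty$ and let $G$ be the interior of a $C^1$ Jordan curve $\Gamma$. Since $\db\one_G=-\frac12n\delta_\Gamma$, both $\Cau\varphi$ and $\Cau(\varphi n\delta_\Gamma)=2\Cau(\one_G\db\varphi)-2\varphi\one_G$ belong to $\cB$. The measures $\varphi$ and $\varphi n\delta_\Gamma$ span a dense subspace of $\M$.

We use the following properties of bounded $BV_{\rm loc}$ functions $a,b$, see \cite[Theorems 3.77 and 3.78, Example 3.97]{AFP}. At $\Hau$-almost every point, $a$ has a Lebesgue value or an approximate jump. On a rectifiable set $S$ it has traces almost everywhere, and $\one_S\db a=\frac12n(a_--a_+)\delta_S$. Finally,
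\begin{equation}\label{eq:BV}
\db(ab)=a^*\db b+b^*\db a,\qquad N(ab)\le2\,Na\,Nb\quad\Hau\text{-a.e.},
\end{equation}
where the inequality is a consequence of the first property.

\begin{lemma}\label{lem:weak}
Every finite measure $\nu$ satisfies $\Lambda_{\Cau\nu}(s)\le C\|\nu\|/s$. If $\nu\in\M$, then $\Lambda_{\Cau\nu}(s)=o(1/s)$ as $s\to\infty$.
\end{lemma}

\begin{proof}
Let $M\nu(z):=\sup_r|\nu|(B(z,r))/r$. Splitting $\nu$ at distance $2r$ from $z$, we see that the mean of $|\Cau\nu|$ over $B(z,r)$ is at most $\Cau_*\nu(z)+CM\nu(z)$. By Vitali's lemma, $\{M\nu>s\}$ is covered by discs whose radii add up to at most $5\|\nu\|/s$. Together with Proposition~\ref{prop:cap}, this proves the first claim. Since any $a\in\cB$ is bounded, it follows that $\limsup_{s\to\infty} s\Lambda_{\Cau\nu}(s)\le C\|\nu-\db a\|$. Now use \eqref{eq:dense}.
\end{proof}

As $(Nw)^2\le N(w^2)$, the lemma and \eqref{eq:repr} give, for $w\in L^2(\C)$,
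\begin{equation}\label{eq:square}
\Lambda_w(s)\le\frac{C\|\db(w^2)\|}{s^2},\qquad\text{and}\qquad
\Lambda_w(s)=o(s^{-2})\ \text{ if }\db(w^2)\in\M .
\end{equation}
The next lemma is a form of the Plemelj formula; compare \cite[Section 2]{CY}.

\begin{lemma}\label{lem:trace}
Suppose that $w\in L^1_{\rm loc}$ and that $\db(\chi w)\in\M$ for all $\chi\in C_c^\infty$. Then $w$ has traces almost everywhere on every rectifiable set $S$, and
\begin{equation}\label{eq:jump}
\one_S\,\db w=\tfrac12\,n\,(w_--w_+)\,\delta_S .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $w$ has compact support. Choose $a_k\in\cB$ with $\|\db(w-a_k)\|\le4^{-k}$. Then $\Lambda_{w-a_k}(2^{-k})\le C2^{-k}$. By Proposition~\ref{prop:cap}(ii) and the Borel--Cantelli lemma, $N(w-a_k)\to0$ almost everywhere on $S$. Wherever this holds and all the $a_k$ have traces, these traces form Cauchy sequences, and their limits are traces of $w$. Formula \eqref{eq:jump} holds for $a_k$ and passes to the limit.
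\end{proof}

\begin{lemma}\label{lem:flux}
For every compactly supported finite measure $\nu$, every Borel set $E$ and every $s>0$,
\[
|\nu(\C)|\le C\big(s\,\gamma(E)+s\,\Lambda_{\Cau\nu}(s)+|\nu|(\C\setminus E)\big).
\]
\end{lemma}

\begin{proof}
By inner regularity we may assume that $E$ is compact. Put $F=\Cau(\one_E\nu)$ and $K=E\cup\{z\notin E:|F(z)|\ge3s\}$. The set $K$ is compact, and outside it $F$ is holomorphic and bounded by $3s$. Hence $|\nu(E)|\le3\pi s\,\gamma(K)$. On the other hand,
\[
K\subset E\cup\{N\Cau\nu>s\}\cup\{N\Cau(\one_{\C\setminus E}\nu)>s\},
\]
and we conclude by semiadditivity and Lemma~\ref{lem:weak}.
\end{proof}

For the rest of this section we fix an admissible set $\Sigma$ and omit it from the notation. We identify $w\in\Emax$ with $w^*\in L^2(\omega)$, and define $\db_\omega w\in L^2(\omega)$ by $\db w=(\db_\omega w)\,\omega$. We introduce the auxiliary space
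\[
\E_0:=\{w\in\Emax:\ \Lambda_w(s)=o(s^{-2})\text{ as }s\to\infty\}.
\]
It is a vector space, it contains the bounded elements of $\Emax$, and it is stable under multiplication by $C_c^\infty$. We will see in Section~\ref{sec:rect} that $\E_0=\E$.

\begin{proposition}\label{prop:product}
If $w\in\E\cup\E_0$ and $v\in\E_0$, then $\db(wv)=w^*\db v+v^*\db w$. In particular,
\begin{equation}\label{eq:green}
\int\big(w\,\db_\omega v+v\,\db_\omega w\big)\di\omega=0 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:square} we have $\Lambda_w(s)=O(s^{-2})$. Apart from $w\in\Emax$, this is the only property of $w$ that we use. Suppose first that $w$ and $v$ have compact support. We show that the measure $\theta:=w^*\db v+v^*\db w\in\M$ has total mass zero.

Given $\tau\in(0,1)$, choose $a,b\in\cB$ with $\|\db(w-a)\|+\|\db(v-b)\|\le\tau^2$, and let
\[
E:=\{Nw+Nv>1/\tau\}\cup\{N(w-a)+N(v-b)>\tau\}.
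\]
By Lemma~\ref{lem:weak}, $\gamma(E)=O(\tau)$. By Lemma~\ref{lem:trace}, $w^*$ and $v^*$ exist almost everywhere with respect to each measure in $\M$. So \eqref{eq:BV} gives
\[
\nu:=\theta-\db(ab)=w^*\db(v-b)+(w-a)^*\db b+v^*\db(w-a)+(v-b)^*\db a\quad\text{on }\C\setminus E,
\]
and therefore $|\nu|(\C\setminus E)=O(\tau)$. Near infinity $ab$ is holomorphic and $O(|z|^{-2})$. Hence $\nu(\C)=\theta(\C)$ and $\Cau\nu=\Cau\theta-ab$. Outside the union of $E$ and a set of zero length, \eqref{eq:BV} shows that
\[
N\Cau\nu\le\Phi:=N\Cau\theta+2(Nw+1)(Nv+1).
\]
The function $\Phi$ does not depend on $\tau$. We apply Lemma~\ref{lem:flux} with $s$ fixed and let $\tau\to0$, to obtain $|\theta(\C)|\le Cs\,\gamma(\{\Phi>s\})$. Thus, for fixed $A>0$ and all large $s$,
\[
|\theta(\C)|\le Cs\Big(\Lambda_{\Cau\theta}\big(\tfrac s2\big)+\Lambda_w\big(\tfrac{A\sqrt s}4\big)+\Lambda_v\big(\tfrac{\sqrt s}{4A}\big)\Big).
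\]
As $s\to\infty$, the first and third terms tend to zero and the second is at most $C_wA^{-2}$. Letting $A\to\infty$ gives $\theta(\C)=0$.

In general, we apply this to $\varphi w$ and $\chi v$, where $\varphi,\chi\in C_c^\infty$ and $\chi=1$ near the support of $\varphi$. The result is the product rule tested against $\varphi$. Since $wv\in L^1$, identity \eqref{eq:green} follows from \eqref{eq:repr}.
\end{proof}

\begin{corollary}\label{cor:E0}
We have $\E_0=\{w\in\Emax:\db(w^2)\in\M\}\subset\E$. This space is complete for the norm $\|w\|_{L^2(\omega)}+\|\db_\omega w\|_{L^2(\omega)}$.
\end{corollary}

\begin{proof}
The equality follows from \eqref{eq:square} and from Proposition~\ref{prop:product} with $v=w$. Let $(w_k)$ be a Cauchy sequence, with $w_k\to w$ in $L^2(\C)$ and $\db_\omega w_k\to F$ in $L^2(\omega)$. Then $\db w=F\omega$, and $\|\db(\chi(w_k-w))\|\to0$ for $\chi\in C_c^\infty$. By Lemma~\ref{lem:weak} and Proposition~\ref{prop:cap}(ii), $w_k^*\to w^*$ in measure on every $C^1$ Jordan curve. So $w^*$ is the limit of $w_k^*$ in $L^2(\Sigma)$, and $w\in\Emax$ by \eqref{eq:jump}. Passing to the limit in $\db(w_k^2)=2w_k^*\db w_k$, we find $\db(w^2)=2w^*F\omega\in\M$.
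\end{proof}

\section{Regularization of the shell}\label{sec:reg}

It is convenient to replace spinors by scalar functions. Put $Jw:=(w,i\bar w)$. Every spinor can be written as
\begin{equation}\label{eq:split}
u=Jw+iJw',\qquad w=\tfrac12(u_1+i\overline{u_2}),\quad w'=\tfrac1{2i}(u_1-i\overline{u_2}),
\end{equation}
and for a real function $p$ we have
\begin{equation}\label{eq:scalar}
(H+2p\sigma_3)Jw=2\sigma_3J\big(\,\overline{\db w+p\bar w}\,\big).
\end{equation}
We need two estimates for the equation $\db w+p\bar w=f$ that do not depend on the shape of $p$. Their proofs are given in Appendices~\ref{app:besov} and~\ref{app:UI}. We write
\[
[w]^2:=\sup_{h\ne0}\ |h|^{-1}\|w(\cdot+h)-w\|^2_{L^2}.
\]
This seminorm is lower semicontinuous under convergence in $L^2_{\rm loc}$.

\begin{lemma}\label{lem:besov}
There is an absolute constant $C$ such that $[w]^2\le C\int|w|\,|\db w|$ for all $w\in H^1(\C)$.
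\end{lemma}

\begin{lemma}\label{lem:UI}
Given $R,A,\eta>0$, there is $K<\infty$ with the following property. Let $0\le m\in L^\infty(\C)$ and $w\in H^1(\C)$ vanish outside $B_R$, and suppose that $\int m\le A$ and $\|\db w+m\bar w\|_{L^2}\le A$. Then
\[
\int\varphi\,m\,|w|^2\le\eta+K\int\varphi\,m\qquad\text{for all measurable }\varphi:\C\to[0,1].
\]
\end{lemma}

Let $\Sigma$, $\Sigma_r$ and $\rho$ be as in Theorem~\ref{thm:approx}, let $\kappa>0$, and put $m_\eps:=\kappa\,\rho_\eps*\delta_\Sigma$. The map $w\mapsto\overline{\db w}$, with domain $H^1$, is skew-adjoint in the real Hilbert space $L^2(\C)$. So for each $f\in L^2$ the equation
\begin{equation}\label{eq:eps}
\db w+(1+m_\eps)\bar w=f
\end{equation}
has a unique solution $w=:R_\eps f$ in $H^1$. Multiplying by $w$ and using $\int w\,\db w=0$, we find
\begin{equation}\label{eq:energy}
\int(1+m_\eps)|w|^2\le\int\frac{|f|^2}{1+m_\eps},\qquad
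\int|w|\,|\db w|\le2\int\frac{|f|^2}{1+m_\eps}.
\end{equation}

\begin{proposition}\label{prop:limit}
Suppose that $f_\eps\rightharpoonup f$ weakly in $L^2$ along a sequence $\eps\to0$. Then a subsequence of $w_\eps:=R_\eps f_\eps$ converges in $L^2_{\rm loc}$ to a function $w\in\E(\Sigma_r)$ such that
\begin{equation}\label{eq:limit}
\db w+\bar w+(\tanh\kappa)\,\overline{w^*}\,\delta_{\Sigma_r}=f .
\end{equation}
If $\Sigma$ is rectifiable, then $w\in\E_0(\Sigma)$.
\end{proposition}

\begin{proof}
\emph{Step 1: compactness.} By \eqref{eq:energy}, Lemma~\ref{lem:besov} and the Kolmogorov--Riesz theorem, we may assume that $w_\eps\to w$ in $L^2_{\rm loc}$, with $w\in L^2$. Put $W_\eps(x,y):=w_\eps(x+\eps y)$. Since
\[
\int m_\eps|w_\eps|^2=\kappa\int_\Sigma\int|W_\eps(x,y)|^2\rho(y)\di y\di\Hau(x)
\]
is bounded, we may also assume that $W_\eps\rightharpoonup W$ in $L^2(\delta_\Sigma\otimes\rho\di y)$, and that $m_\eps|w_\eps|^2$ converges weakly to a finite positive measure $\lambda$. Passing to the limit in \eqref{eq:eps}, and in \eqref{eq:eps} multiplied by $2w_\eps$, we obtain
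\begin{gather*}
\db w=f-\bar w+g\,\delta_\Sigma,\qquad g(x):=-\kappa\int\overline{W(x,y)}\rho(y)\di y\in L^2(\Sigma),\\
\db(w^2)=2fw-2|w|^2-2\lambda .
\end{gather*}
In particular $\db(w^2)$ is a finite measure. Apply Lemma~\ref{lem:UI} to $\chi w_\eps$, where $\chi\in C_c^\infty$ equals $1$ near $\overline\Sigma$. In the limit, for every $\eta>0$ there is $K$ such that $\int\varphi\di\lambda\le\eta+K\kappa\int_\Sigma\varphi\di\Hau$ for all continuous $\varphi:\C\to[0,1]$. Hence $\lambda\ll\delta_\Sigma$, and $\db(w^2)\in\M$ if $\Sigma$ is rectifiable.

In view of Corollary~\ref{cor:E0}, it remains to prove that $g=0$ on $\Sigma_u:=\Sigma\setminus\Sigma_r$ and that $g=-(\tanh\kappa)\overline{w^*}$ on $\Sigma_r$. The latter identity and \eqref{eq:jump} also give $w_\pm\in L^2(\Sigma_r)$.

\emph{Step 2: the unrectifiable part.} Let $\varphi\in C_c^\infty$ and $\nu:=\varphi g\delta_{\Sigma_u}$. Then $\varphi w-\Cau\nu$ is the Cauchy transform of an element of $\M$. By Lemma~\ref{lem:weak} and \eqref{eq:square}, $\Lambda_{\Cau\nu}(s)=o(1/s)$. Since $\gamma(\Sigma_u)=0$, Lemma~\ref{lem:flux} with $E=\Sigma_u$ and $s\to\infty$ gives $\nu(\C)=0$. Thus $g=0$ on $\Sigma_u$, and Lemma~\ref{lem:trace} applies to $w$.

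\emph{Step 3: the profile across the shell.} Let $\Gamma$ be a $C^1$ Jordan curve with interior $G$. We use its outward normal; the identity to be proved does not depend on the orientation. By \eqref{eq:square}, \eqref{eq:energy} and Proposition~\ref{prop:cap}(ii),
\[
\Hau\big(\{x\in\Gamma:\ Nw_\eps(x+\eps y)>s\}\big)\le C's^{-2},
\]
with $C'$ independent of $\eps$ and $y$. Along a further subsequence, $W_\eps$ therefore converges weakly in $L^{3/2}(\delta_\Gamma\otimes\rho\di y)$. The limit agrees with $W$ for $x\in\Gamma\cap\Sigma$, and we denote it by $W$ too.

For $\varphi\in C_c^\infty$ and almost every $y$, the divergence theorem gives
\begin{equation}\label{eq:gauss}
\int_{G+\eps y}\db(\varphi w_\eps)=\frac12\int_\Gamma\varphi(x+\eps y)\,W_\eps(x,y)\,n(x)\di\Hau(x).
\end{equation}
We insert \eqref{eq:eps} on the left. The term containing $m_\eps$ is
\[
-\kappa\int_\Sigma\int\varphi(x+\eps y')\,\one_G\big(x+\eps(y'-y)\big)\,\overline{W_\eps(x,y')}\,\rho(y')\di y'\di\Hau(x).
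\]
If $x\notin\Gamma$, the indicator tends to $\one_G(x)$. If $x\in\Gamma$, it tends for almost every $y'$ to the indicator of $\{\boldsymbol n(x)\cdot y'<\boldsymbol n(x)\cdot y\}$. Accordingly, we set
\[
I(x,y):=\one_\Sigma(x)\int_{\boldsymbol n(x)\cdot y'<\boldsymbol n(x)\cdot y}\overline{W(x,y')}\rho(y')\di y',\qquad x\in\Gamma .
\]
Let $\beta$ be a bounded function with $\int\beta\rho=1$. We integrate \eqref{eq:gauss} against $\beta(y)\rho(y)\di y$ and let $\eps\to0$. In each term a weakly convergent factor is paired with one that converges boundedly almost everywhere. As $\varphi$ is arbitrary, the outcome is
\[
\db(\one_Gw)=\one_G\,\db w-\Big(\int\big(\tfrac12nW+\kappa I\big)\beta\rho\di y\Big)\delta_\Gamma .
\]
This measure is in $\M$, and the traces of $\one_Gw$ on $\Gamma$ are $w_+$ and $0$. By \eqref{eq:jump}, the integral in brackets equals $\frac12nw_+$. Letting $\beta$ vary, we conclude that
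\begin{equation}\label{eq:profile}
W(x,y)=w_+(x)-2\kappa\,\overline{n(x)}\,I(x,y)\qquad(\delta_\Gamma\otimes\rho\di y)\text{-a.e.}
\end{equation}

\emph{Step 4: the transmission condition.} Fix a typical $x\in\Gamma\cap\Sigma$. By \eqref{eq:profile}, $W(x,y)=Y(\xi)$ depends only on $\xi:=\int_{\boldsymbol n\cdot y'<\boldsymbol n\cdot y}\rho(y')\di y'$. Under $\rho\di y$, this variable is uniformly distributed in $(0,1)$. Let $\mathcal R$ be the real-linear involution $\mathcal R\zeta:=\bar n\bar\zeta$ of $\C$. Then \eqref{eq:profile} reads
\[
Y(\xi)=w_+-2\kappa\int_0^\xi\mathcal RY,\qquad\text{so that}\qquad Y(\xi)=e^{-2\kappa\xi\mathcal R}w_+ .
\]
By the definition of $g$ and \eqref{eq:jump}, $Y(1)=w_++2\bar ng=w_-$. Since $\tanh(\kappa\mathcal R)=(\tanh\kappa)\mathcal R$, it follows that $w_--w_+=-(\tanh\kappa)\mathcal R(w_++w_-)$. Multiplying by $n/2$ gives $g=-(\tanh\kappa)\overline{w^*}$ on $\Gamma\cap\Sigma$. Countably many curves $\Gamma$ cover almost all of $\Sigma_r$, so the proof is complete.
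\end{proof}

\section{Rectifiable sets and sets of finite perimeter}\label{sec:rect}

\subsection{Proof of Theorem \ref{thm:T}}\label{sub:T}
We first define $T$ only on the spinors with $u_1,\overline{u_2}\in\E_0$. This domain contains $C_c^\infty$, so it is dense in $L^2(\omega,\C^2)$. The operator is closed by Corollary~\ref{cor:E0}. It is symmetric by \eqref{eq:green}, applied to the pairs $(u_1,\overline{v_2})$ and $(v_1,\overline{u_2})$.

Suppose that $\Sigma$ is bounded. Fix $\kappa>0$, and let $p$ be equal to $\tanh\kappa$ on $\Sigma$ and to $1$ elsewhere. Consider the real-linear map
\[
\mathcal L:\E_0\to L^2(\omega)=L^2(\C)\oplus L^2(\Sigma),\qquad \mathcal Lw:=\db_\omega w+p\bar w .
\]
By \eqref{eq:green}, $\int w\,\mathcal Lw\di\omega=\int p|w|^2\di\omega$. So $\mathcal L$ is bounded below, and it has closed range by Corollary~\ref{cor:E0}. By Proposition~\ref{prop:limit}, the range contains $L^2(\C)\oplus\{0\}$. It also contains $\mathcal L\varphi$ for $\varphi\in C_c^\infty$, and the second components $p\bar\varphi$ of these elements are dense in $L^2(\Sigma)$. Hence $\mathcal L$ is bijective. As in \eqref{eq:scalar}, we have $(T+2p\sigma_3)Jw=2\sigma_3J(\overline{\mathcal Lw})$. By \eqref{eq:split}, the symmetric operator $T+2p\sigma_3$ is surjective. It is therefore self-adjoint, and so is $T$.

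Now let $\Sigma$ be any admissible set, and let $v\in\D(T^*)$. Fix a real $\chi\in C_c^\infty(B_1)$ equal to $1$ near the origin. Put $\chi_R=\chi(\cdot/R)$, and let $T_R$ be the operator associated with $\Sigma\cap B_R$. If $u\in\D(T_R)$, then $\chi_Ru\in\D(T)$ and
\[
T(\chi_Ru)=\chi_RT_Ru-i\one_{\C\setminus\Sigma}(\boldsymbol\sigma\cdot\nabla\chi_R)u .
\]
Pairing with $v$ shows that $\chi_Rv\in\D(T_R^*)=\D(T_R)$. Consequently $\chi_Rv\in\D(T)$, with $T(\chi_Rv)=\chi_RT^*v-i\one_{\C\setminus\Sigma}(\boldsymbol\sigma\cdot\nabla\chi_R)v$. We let $R\to\infty$ and use that $T$ is closed, to get $v\in\D(T)$. So $T$ is self-adjoint.

Finally, if $w\in\E$, then \eqref{eq:green} says that $(w,0)\in\D(T^*)=\D(T)$. Hence $\E=\E_0$, which completes the proof.\qed

\begin{lemma}\label{lem:besovT}
There is an absolute constant $C$ such that $[u]\le C(\|u\|_{L^2(\omega)}+\|Tu\|_{L^2(\omega)})$ for every admissible $\Sigma$ and every $u\in\D(T)$.
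\end{lemma}

\begin{proof}
Using the cut-offs $\chi_R$, we may assume that $\Sigma$ is bounded. Take $\kappa=1$ above. It suffices to prove that $[w]\le C\|\mathcal Lw\|_{L^2(\omega)}$ for $w\in\E_0$. Since $\mathcal L^{-1}$ is bounded, by density we may assume that $\mathcal Lw=(f,p\bar\varphi)$ with $\varphi\in C_c^\infty$. Then $\mathcal L(w-\varphi)=(f-\db\varphi-\bar\varphi,0)$. By Proposition~\ref{prop:limit} and the injectivity of $\mathcal L$, the functions
\[
\varphi+R_\eps(f-\db\varphi-\bar\varphi)=R_\eps(f+m_\eps\bar\varphi)
\]
converge to $w$ in $L^2_{\rm loc}$. Lemma~\ref{lem:besov} and \eqref{eq:energy} now give
\[
[w]^2\le C\lim_{\eps\to0}\int\big(|f|^2+m_\eps|\varphi|^2\big)=C\big(\|f\|_{L^2}^2+\|\varphi\|^2_{L^2(\Sigma)}\big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We treat both models at once by allowing a matrix potential on $\Sigma$. The use of anticommutation with $\sigma_3$ follows the Lipschitz case, see for instance \cite{BPZ}.

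\begin{proposition}\label{prop:V}
Let $\Sigma$ be admissible, and let $V$ be a bounded measurable function on $\Sigma$ with values in the Hermitian $2\times2$ matrices. Assume that $V_{11}\ge c$ and $V_{22}\le-c$ for some $c>0$, or that the same is true of $-V$. Then the operator $D_V$ acting as $\Hac$ on
\[
\D(D_V):=\big\{u\in\E(\Sigma,\C^2):\ i\sn\,(u_+-u_-)+\tfrac12V(u_++u_-)=0\big\}
\]
is self-adjoint in $L^2(\R^2,\C^2)$. It satisfies \eqref{eq:besov-main} with a constant depending only on $c$ and $\|V\|_\infty$.
\end{proposition}

\begin{proof}
Since $\sigma_3D_V\sigma_3=-D_{-V}$, we may assume the first alternative. Let $P$ be equal to $V$ on $\Sigma$ and to $\sigma_3$ elsewhere. As $T$ is symmetric and anticommutes with $\sigma_3$, we have $\Re\langle\sigma_3u,Tu\rangle_{L^2(\omega)}=0$. Moreover, $\Re\langle\sigma_3\zeta,V\zeta\rangle\ge c|\zeta|^2$ for $\zeta\in\C^2$. Therefore
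\[
\Re\langle\sigma_3u,(T+P)u\rangle_{L^2(\omega)}\ge\min(1,c)\,\|u\|^2_{L^2(\omega)},
\]
and the self-adjoint operator $T+P$ has a bounded inverse.

By \eqref{eq:jumpH}, the equation $(T+P)u=(f,0)$ means that $u\in\D(D_V)$ and $(D_V+\sigma_3)u=f$. So $D_V+\sigma_3$ is bijective, and its inverse is the compression of $(T+P)^{-1}$ to $L^2(\R^2,\C^2)$. This inverse is bounded, self-adjoint and injective. Hence $D_V$ is densely defined and self-adjoint.

For $u\in\D(D_V)$ we have $Tu=(D_Vu,-Vu^*)$. Thus $\Re\langle\sigma_3u,Tu\rangle_{L^2(\omega)}=0$ implies $c\|u^*\|^2_{L^2(\Sigma)}\le\|u\|_{L^2}\|D_Vu\|_{L^2}$, and Lemma~\ref{lem:besovT} gives $[u]^2\le C'(\|u\|_{L^2}^2+\|D_Vu\|_{L^2}^2)$. Here $C'$ depends only on $c$ and $\|V\|_\infty$. We may therefore apply the inequality to $u(r\,\cdot)$, with the set $\Sigma/r$ and the potential $V(r\,\cdot)$. This yields
\[
[u]^2\le C'\big(r^{-1}\|u\|_{L^2}^2+r\|D_Vu\|_{L^2}^2\big),
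\]
and it remains to optimize over $r>0$.
\end{proof}

The choice $V=2\mu\sigma_3$ proves (i), together with (iii) for $D^L$.

For $D^Q$ we use a confining shell, as in \cite{AMV}. Let $\Sigma=\partial^*\Omega$ and $V=2\operatorname{diag}(B,-B^{-1})$. In terms of $X_\pm:=u_{\pm,2}\mp B\,t\,u_{\pm,1}$, the two rows of the transmission condition are
\[
i\bar n\,(X_+-X_-)=0,\qquad -B^{-1}(X_++X_-)=0 .
\]
The condition is therefore equivalent to $X_+=X_-=0$, and $X_+=0$ is \eqref{eq:Q}.

For $\chi\in C_c^\infty$, the function $\chi\one_\Omega$ is a bounded element of $\Emax$, so it belongs to $\E_0$. Let $w\in\E=\E_0$, with $\db w=f+g\delta_\Sigma$. Proposition~\ref{prop:product} gives
\[
\db(\one_\Omega w)=\one_\Omega f+\tfrac12(g-nw^*)\,\delta_\Sigma .
\]
The traces of $\one_\Omega w$ are $w_+$ and $0$, because $\Omega$ blows up to a half plane at each point of $\Sigma$. Also $N(\one_\Omega w)\le Nw$. Hence $\one_\Omega w\in\E_0$. It follows that multiplication by $\one_\Omega$ preserves $\D(D_V)$ and commutes with $D_V$. The part of $D_V$ in the reducing subspace $L^2(\Omega,\C^2)$ is $D^Q$. This proves (ii) and the rest of (iii).

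To prove (iv), let $\mathcal X$ be the space of spinors with $u\in H^{1/2}$ and $Hu\in L^2$ on each side of $\Sigma$, with its natural norm. We use three facts from \cite[Section 4, in particular Lemmas 4.1 and 4.2]{BHSS}. Compactly supported spinors that are smooth up to $\Sigma$ from each side are dense in $\mathcal X$. Their one-sided traces extend to bounded maps $\mathcal X\to L^2(\Sigma,\C^2)$. Finally, $(H-i)^{-1}(g\delta_\Sigma)\in\mathcal X$ for all $g\in L^2(\Sigma,\C^2)$. Since $T$ is closed, the first two facts show that $\mathcal X\subset\D(T)$, and that the two notions of trace agree. Conversely, if $u\in\D(T)$ and $Hu=f+g\delta_\Sigma$, then
\[
u=(H-i)^{-1}(f-iu)+(H-i)^{-1}(g\delta_\Sigma)\in\mathcal X .
\]
So $\E(\Sigma,\C^2)=\mathcal X$, and (iv) follows.\qed

\subsection{Proof of Theorem \ref{thm:approx}}
After conjugating by $\sigma_3$ if necessary, we may assume that $\kappa>0$. By Subsection~\ref{sub:T}, equation \eqref{eq:limit} has a unique solution $R_0f\in\E(\Sigma_r)$. By Lemma~\ref{lem:besovT}, the real-linear map $R_0$ is compact from $L^2$ to $L^2_{\rm loc}$.

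We claim that $\|R_\eps-R_0\|\to0$. It suffices to show that $d_\eps:=R_\eps f_\eps-R_0f_\eps\to0$ in $L^2$ whenever $f_\eps\rightharpoonup f$ along a sequence $\eps\to0$. By Proposition~\ref{prop:limit} and uniqueness, both terms tend to $R_0f$ in $L^2_{\rm loc}$. Let $\chi\in C_c^\infty$ be equal to $1$ near $\overline\Sigma$. For small $\eps$, the function $e_\eps:=(1-\chi)d_\eps$ lies in $H^1$ and satisfies $\db e_\eps+\overline{e_\eps}=-d_\eps\db\chi$. Hence $\|e_\eps\|_{L^2}\le\|d_\eps\db\chi\|_{L^2}\to0$, and the claim follows.

By \eqref{eq:split} and \eqref{eq:scalar}, the claim means that $(H+2m_\eps\sigma_3+2\sigma_3)^{-1}\to(D^L+2\sigma_3)^{-1}$ in norm. Norm resolvent convergence is preserved when the bounded operator $2\sigma_3$ is subtracted.\qed

\section{Cusps and non-Smirnov domains}\label{sec:examples}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
For $1\le q<\infty$, consider the seminorm
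\[
[u]_q^q:=\int_{\R^2}\Big(\frac1{|h|}\int_{\Omega\cap(\Omega-h)}|u(x+h)-u(x)|^2\di x\Big)^{q/2}\frac{\mathrm dh}{|h|^2}.
\]
It is finite on $B^{1/2}_{2,q}(\Omega)$, whether this space is defined by differences or by restriction from $\R^2$. For $q=2$ it is the Slobodeckij seminorm of $H^{1/2}(\Omega)$.

For $j\ge1$, let $\ell_j=4^{-j}$ and $b_j=\exp(-e^{1/\ell_j})$. Choose a nondecreasing $b\in C^\infty([0,1])$ with $b(0)=0$ and $b=b_j$ on $[\ell_j,3\ell_j]$. Let $\Omega$ be a Jordan domain, smooth away from the origin, such that
\[
\Omega\cap B_1=B_1\setminus\{x:\ x_1\ge0,\ |x_2|\le b(x_1)\}.
\]
In the disc $B(2\ell_j,\ell_j)$, the boundary consists of two segments on the lines $x_2=\pm b_j$. Let $c_j$ be the spinor that takes the following constant values below, between and above these lines:
\begin{align*}
&0,\quad 0,\quad (1,B)&&\text{for the quantum dot},\\
&(1-\mu)^2(1,1),\quad(1-\mu^2)(1,1),\quad(1+\mu)^2(1,1)&&\text{for the shell}.
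\end{align*}
On the upper segment $t=1$. On a horizontal line, \eqref{eq:L} reads $(1+\mu\sigma_1)u_{\rm below}=(1-\mu\sigma_1)u_{\rm above}$. So $c_j$ satisfies the relevant condition in both cases. Take $\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$, and put $u_j(z):=\chi((z-2\ell_j)/\ell_j)\,c_j(z)$. These spinors belong to the domain of the operator defined on $H^1$, and their graph norms are bounded.

The values of $c_j$ above and below the gap are different. So if $|h_1|\le h_2$ and $4b_j\le h_2\le\ell_j/10$, the inner integral in $[u_j]_q$ is at least a constant times $\ell_j|h|$. Hence
\[
[u_j]_q^q\ge c\,\ell_j^{q/2}\log\frac{\ell_j}{40\,b_j}\longrightarrow\infty .
\]
If $[\,\cdot\,]_q$ were finite on the domain of a closed extension, the closed graph theorem would bound it by the graph norm. This is a contradiction.
\end{proof}

For the second example, let $\Omega$ be a Jordan domain with rectifiable boundary $\Sigma$. Let $\phi$ map the unit disc conformally onto $\Omega$, and put $\psi=\phi^{-1}$. A holomorphic function $F$ on $\Omega$ belongs to the Smirnov class $E^1$ if $(F\circ\phi)\phi'$ is in the Hardy class of exponent $1$. It belongs to $E^2\subset E^1$ if $F^2\in E^1$. By \cite[Theorem 10.4]{Du}, $F\in E^1$ if and only if $\one_\Omega F=\Cau(g\delta_\Sigma)$ for some $g\in L^1(\Sigma)$, and then $g=-\frac12nF$ in terms of nontangential limits. By \eqref{eq:jump}, these limits are the interior traces of $\one_\Omega F$. Applying this to $F$ and $F^2$, and using Proposition~\ref{prop:product} for the direct implication, we obtain
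\begin{equation}\label{eq:smirnov}
\one_\Omega F\in\E(\Sigma)\iff F\in E^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
There is a domain as above for which $\phi'$ is a nonconstant singular inner function; see \cite{DSS} and \cite[Chapter 10]{Du}. Then $\psi'\in E^1$ and $|\psi'|=1$ almost everywhere on $\Sigma$. However, $\psi'\notin E^2$, since $1/\phi'$ belongs to no Hardy class. By \eqref{eq:smirnov}, the spinor $v:=(\one_\Omega\psi',0)$ lies in $\Emax(\Sigma,\C^2)$ but not in $\E(\Sigma,\C^2)$.

Write $Hv=F\omega$, and let $P$ be as in the proof of Proposition~\ref{prop:V}, for the potential $V$ of the model considered. We may assume that $\mu>0$. Then $u:=v-(T+P)^{-1}(F+Pv)$ satisfies the transmission condition, and it lies in $\Emax(\Sigma,\C^2)\setminus\E(\Sigma,\C^2)$. For the quantum dot, the same is true of $\one_\Omega u$. So the operator defined with $\Emax$ is a proper extension of a self-adjoint operator, and it cannot be symmetric.
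\end{proof}

\appendix

\section{A Besov inequality}\label{app:besov}

The quantity $\int|w||\db w|$ controls only $w^2$. We first show that $w$ is locally close to a pair of values $\pm a$, and then use analytic capacity to show that only one sign matters.

\begin{proof}[Proof of Lemma~\ref{lem:besov}]
By density and scaling, it suffices to bound $\|w(\cdot+h)-w\|_{L^2}^2$ for $w\in C_c^\infty$ and $|h|=1$. Put $F=w^2$ and $\beta=\one_{B_{16}}/|B_{16}|$, and define
\[
e(z):=\int_{B(z,16)}|\db F|+\big(|F|*\beta-|F*\beta|\big)(z)\ \ge0 .
\]
We have $F-F*\beta=k*\db F$, where $k=\frac1{\pi z}-\Cau\beta$ is integrable because it vanishes outside $B_{16}$. Since $\int|F|*\beta=\int|F|$, it follows that
\[
\int e\le C\|\db F\|_{L^1}+\|F-F*\beta\|_{L^1}\le C\int|w|\,|\db w| .
\]
We will prove that, for every $z$,
\begin{equation}\label{eq:local}
\inf_{c\in\C}\int_{B(z,2)}|w-c|^2\le Ce(z).
\end{equation}
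This implies $\int_{B(z,1)}|w(\cdot+h)-w|^2\le Ce(z)$, and the lemma follows by integration in $z$.

Take $z=0$ and write $e=e(0)$. On $B_{16}$ we have $F=G+Q$, where $Q:=\Cau(\one_{B_{16}}\db F)$ is continuous, $G$ is holomorphic, and $\|Q\|_{L^1(B_{16})}\le Ce$. After multiplying $w$ by a constant of modulus one, we may assume that $G(0)=a^2$ with $a\ge0$. By the mean value property and the definition of $e$,
\begin{equation}\label{eq:jensen}
\int\beta\,(|G|-\Re G)=\int\beta|G|-\Big|\int\beta G\Big|\le Ce .
\end{equation}
Let $K\ge1$ be a large absolute constant. If $a^2\le Ke$, then \eqref{eq:jensen} gives $\int_{B_2}|w|^2\le CKe$, and \eqref{eq:local} holds. So we assume that $a^2>Ke$.

Since $|\Im G|^2\le2|G|(|G|-\Re G)$, the Cauchy--Schwarz inequality and \eqref{eq:jensen} give $\|\Im G\|_{L^1(B_{16})}\le Ca\sqrt e$. By the interior gradient estimate for harmonic functions, and for $K$ large,
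\[
|G-a^2|\le Ca\sqrt e\le a^2/2\qquad\text{on }\overline{B_8}.
\]
Put $d:=\min(|w-a|,|w+a|)$. On $B_8$ we have $d\max(d,a)\le|F-a^2|\le|Q|+Ca\sqrt e$. Hence $d^2\le2|Q|+Ce$, and
\begin{equation}\label{eq:d}
\int_{B_2}d^2\le Ce .
\end{equation}

Consider the compact set $Z:=\{z\in\overline{B_8}:\Re w(z)=0\}$. On $Z$ we have $F\le0$, so $|Q|\ge a^2/2$. Lemma~\ref{lem:weak} gives $\gamma(Z)\le Ce/a^2\le C/K$. By Proposition~\ref{prop:cap}(i), $|\widehat Z|\le Ce/a^2$, and for $K$ large every continuum in $Z$ has diameter less than $1$.

We claim that $\Re w$ has constant sign on $B_2\setminus\widehat Z$. Otherwise, two points $x,y$ of this set are separated by the compact set $Z\cup\partial B_8$. A compact plane set that separates two points has a component $X$ that separates them \cite[Chapter V, Theorem 14.3]{Ne}. Since $x$ and $y$ lie in the unbounded component of $\C\setminus Z$, the set $X$ is not contained in $Z$. So it meets $\partial B_8$. It also meets the segment $[x,y]\subset B_2$. Thus $X$ contains a continuum in $\overline{B_4}$ that joins $B_2$ to $\partial B_4$. This continuum lies in $Z$ and has diameter at least $2$, which is impossible.

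Suppose, for instance, that the sign is positive. Then $|w-a|\le d+2a\one_{\widehat Z}$ on $B_2$. Inequality \eqref{eq:local} follows from \eqref{eq:d} and the bound on $|\widehat Z|$.
\end{proof}

\section{Uniform integrability}\label{app:UI}

The idea is to approximate $w$ by a difference of solutions without zeros, for which an $L^2\log L$ bound is available.

\begin{proof}[Proof of Lemma~\ref{lem:UI}]
In this proof, constants depend only on $R$ and $A$. Put $f:=\db w+m\bar w$.

\emph{An a priori bound.} Let $r\in H^1_{\rm loc}$ be $O(1/|z|)$ at infinity, and suppose that $k:=\db r+m\bar r$ vanishes outside $B_{3R}$. Then $\db(r^2)=2kr-2m|r|^2$ has integral zero, and $r^2$ is its Cauchy transform. Since $1/z\in L^{3/2}_{\rm loc}$, both $\int m|r|^2$ and $\|r\|_{L^3(B_{3R})}^2$ are at most $C\int|kr|$. By H\"older's inequality,
\begin{equation}\label{eq:apriori}
\|r\|^2_{L^3(B_{3R})}+\int m|r|^2\le C\|k\|^2_{L^{3/2}} .
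\end{equation}

\emph{Solutions without zeros.} For $\tau\in(0,1)$, let $\tilde f:=f\,\one_{\{|f|\le1/\tau\}}$ and consider the equation
\begin{equation}\label{eq:fixed}
S=\Cau\Big(-m\,e^{\bar S-S}+\frac{\tau\tilde f\,e^{\bar S}}{\tau^2+|e^S|^2}\Big).
\end{equation}
Whatever $S$ is, the expression in brackets vanishes outside $B_R$ and is bounded in modulus by $m+|\tilde f|/2\in L^\infty$. So the right-hand side is a continuous map of $C(\overline{B_R})$ into a bounded subset of $C^{1/2}(\overline{B_R})$. Schauder's theorem provides a solution, and \eqref{eq:fixed} extends it to $\C$. It is bounded, belongs to $H^1_{\rm loc}$, and is $O(1/|z|)$ at infinity. Since $\|m+|f|\|_{L^1}\le C$, we have, uniformly in $\tau$,
\begin{equation}\label{eq:S}
\|S\|_{L^{3/2}(B_{3R})}\le C,\qquad |S|\le C\ \text{ outside }B_{2R}.
\end{equation}
The function $v_\tau:=e^S$ tends to $1$ at infinity and satisfies
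\[
\db v_\tau+m\overline{v_\tau}=\tau f_\tau,\qquad f_\tau:=\frac{|v_\tau|^2}{\tau^2+|v_\tau|^2}\,\tilde f .
\]
We define $v_0$ in the same way, omitting the second term in \eqref{eq:fixed} and setting $f_0=0$.

\emph{The logarithmic bound.} Let $v=v_\tau$ with $\tau\in[0,1)$. We apply \eqref{eq:apriori} to $\chi v$, where $\chi\in C_c^\infty(B_{3R})$ equals $1$ on $B_{2R}$. By \eqref{eq:S}, this gives $\|v\|_{L^3(B_R)}\le C$. Next,
\[
\db\big(v^2(S-\tfrac12)\big)=2Sv\,\db v=-2S\,m|v|^2+2\tau f_\tau Sv .
\]
We integrate over $B_{2R}$ and take real parts. The left-hand side gives a boundary term, which is bounded by \eqref{eq:S}. The last term is bounded by H\"older's inequality, because $|\tau f_\tau|\le1$. As $\Re S=\log|v|$, we obtain $\int m|v|^2\log|v|\le C$. Since $x^2\log x\ge-1$ and $\int m\le A$, also $\int m|v|^2\log^+|v|\le C$. Consequently, for all $M>1$,
\begin{equation}\label{eq:LlogL}
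\int\varphi\,m|v|^2\le M^2\int\varphi\,m+\frac C{\log M}.
\end{equation}

\emph{Conclusion.} For $\tau\in(0,1)$, the function $r:=w-(v_\tau-v_0)/\tau$ is $O(1/|z|)$ at infinity and satisfies $\db r+m\bar r=f-f_\tau$. We have $|f-f_\tau|\le\tau|f|+|f|\one_U$, where
\[
U:=\{z\in B_R:\ |f|>1/\tau\ \text{ or }\ |v_\tau|^2<\tau\}.
\]
By \eqref{eq:S} and Chebyshev's inequality, $|U|\le C\tau^2+C/\log(1/\tau)$. Moreover $\|f-f_\tau\|_{L^{3/2}}\le C(\tau+|U|^{1/6})$. By \eqref{eq:apriori}, we can thus fix $\tau$, depending only on $R$, $A$ and $\eta$, such that $\int m|r|^2\le\eta/6$. Then \eqref{eq:LlogL} gives
\[
\int\varphi\,m|w|^2\le\frac\eta2+\frac6{\tau^2}\Big(M^2\int\varphi\,m+\frac C{\log M}\Big),
\]
and it remains to choose $M$ large.
\end{proof}

\end{document}
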